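\documentclass{article}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{mathtools, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}

\title{Cyclic Job Shops with Near-Optimal Cycle Time\\ and Constant Waiting Time per Operation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a cyclic job shop a new copy of one job is started every $P$ time units, and all copies follow the same timetable.
Two objectives compete: the \emph{cycle time} $P$, which is at least the largest machine load $C$, and the \emph{flow
time} of a copy, which is at least the length $D$ of the job. For unit-time or preemptive operations it has been open
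whether both bounds can be met simultaneously up to constant factors. We show that they can. For every job and every
$\epsilon\in(0,1]$, a randomized polynomial-time algorithm finds a schedule with cycle time at most $(1+\epsilon)C$ and
flow time $O(\epsilon^{-7})D$, regardless of the number of machines and of how often the job returns to them. In fact,
every single unit operation has expected waiting time $O(\epsilon^{-7})$. The schedule is obtained by rounding sample
paths of continuous processor sharing networks.

We also show that the spare capacity cannot be dispensed with, since flow time $\Omega(\log(1/\epsilon))D$ can be
necessary on two machines. For non-preemptive jobs with $n$ operations of arbitrary length, we prove that the best factor
within which both bounds can always be met is $\Theta(\log n)$.
\end{abstract}

{\small\textbf{\textit{Keywords---}} cyclic scheduling; job shop; periodic packet routing; work in process; processor
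sharing; approximation algorithm}

\section{Introduction.}
A production line that makes a single product is often run on a repeating timetable. Every item visits the machines in
the same order, possibly returning to some of them many times, and a new item enters in every period. This is the cyclic
job shop with identical jobs studied by Roundy~\cite{roundy}. The same model describes a hardware pipeline into which
delays may be inserted~\cite{patel}. One would like a short period, because it determines the throughput, and a short
flow time, because it determines the work in process.

Each goal is easy to reach alone. If only one item is in the system at a time, its flow time equals its total processing
time $D$. If an item may wait a whole period after each operation, the period can equal the largest machine load $C$. The
difficulty lies in reaching both goals with one schedule. Kimbrel and Sviridenko~\cite{kimbrel} study this bicriteria
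problem. They show that a very restricted case is APX-hard and give several approximation algorithms.

A general method is to cut the job into $\lceil D/C\rceil$ pieces, to schedule the pieces as independent jobs with small
makespan, and to repeat that schedule. For unit operations on a set $M$ of machines, the makespan bound of Bansal, Kimbrel
and Sviridenko~\cite{bansal} then gives cycle time and flow time within a factor $O(\log|M|/\log\log|M|)$ of $C$ and $D$.
The constant-factor theorem of Leighton, Maggs and Rao~\cite{lmr} does not apply, because it needs pieces that visit each
machine at most once. As far as we know, every previous guarantee for general jobs loses a factor that grows with the
instance. This leaves the question whether a constant factor is possible.

\subsection{Our contribution.}
We answer this question positively, and the cycle time can even be almost optimal. For every job with unit operations we
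construct a random schedule whose cycle time is always at most $(1+\epsilon)C$ and in which each operation waits
$O(\epsilon^{-7})$ steps in expectation (Theorem~\ref{thm:main}). No such statement holds for $\epsilon=0$
(Proposition~\ref{prop:slack}).

The proof has the following outline. We cut the job into pieces and divide one period into short phases. In each phase we
feed random copies of the unfinished pieces into a stationary processor sharing network, and we keep the trajectories of
the copies that get through. A matching on every machine turns these continuous trajectories into a discrete schedule.
This works well on average, but a period has to be long enough for \emph{every} machine, and among many machines some will
fall behind. So whenever a group of pieces makes too little progress on a machine, we cut these pieces further and hand
them to another network with shorter phases, which runs alongside the first. As a result the capacity lost by a machine is
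small with certainty, while the number of cuts is small in expectation.

The theorem extends to several different jobs, to periodic packet routing, and to preemptive operations of arbitrary
length. It also gives a constant-factor approximation of the cycle time under a limit on the work in process. For
non-preemptive jobs with $n$ operations we obtain the factor $O(\log n)$ in both objectives and show that this is tight
(Theorem~\ref{thm:nonpreemptive}). In that setting the cutting method, combined with the makespan bound of Goldberg et
al.~\cite{goldberg}, gives $O((\log n/\log\log n)^2)$.

\subsection{Further related work.}
The structure and complexity of cyclic shop problems are studied by Hanen~\cite{hanen}, Lee and Posner~\cite{lee}, and
Hall, Lee and Posner~\cite{hall}. Fluid relaxations yield asymptotically optimal makespans when the number of copies tends
to infinity~\cite{bertsimas,dai,zheng}, with error terms that depend on the instance. For packets injected at fixed rates
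along simple paths, Andrews et al.~\cite{andrews} bound the delay by a constant times the path length plus the inverse
rate.

Several of our tools are borrowed. The stationary distribution of processor sharing networks is
classical~\cite{barbour,bcmp,kelly}. Stamoulis and Tsitsiklis~\cite{stamoulis} use it to bound packet delays, and El Gamal
et al.~\cite{elgamal} and Shah, Walton and Zhong~\cite{shah} obtain discrete policies by emulating continuous product-form
networks. Serving a small random fraction of the work at a time is R\"odl's nibble~\cite{rodl}. Postponing the items
around a constraint that is in danger is an idea from Beck's algorithm for the local lemma~\cite{beck}. For non-preemptive
jobs we adapt the flattening of Shmoys, Stein and Wein~\cite{shmoys}. Both of our lower bounds use operations at many
different frequencies, as do the constructions of Feige and Scheideler~\cite{feige} and of Mastrolilli and
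Svensson~\cite{mastrolilli}.

\section{Cyclic job shop model.}\label{sec:model}
We first fix the notation and then show that the trivial bound on the cycle time has to be relaxed. Until
Section~\ref{sec:applications} all operations have length one. All constants hidden in $O(\cdot)$ and $\Omega(\cdot)$ are
absolute.

\subsection{Preliminaries.}
\paragraph{Jobs.} A job is a sequence of operations $1,\dots,D$, each of which needs one given machine for one time unit.
The \emph{load} of a machine is the number of its operations. Throughout, $C$ is an integer that is at least the largest
load.

\paragraph{Cyclic schedules.} A schedule with \emph{cycle time} $P\in\Z_{>0}$ consists of integer starting times
$t_1<\dots<t_D$ such that $t_x\not\equiv t_y \pmod P$ whenever $x\neq y$ use the same machine. Copy $z\in\Z$ of the job
executes operation $x$ at time $t_x+zP$, so no machine is used twice at once. The \emph{flow time} is $F=t_D-t_1+1$.

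\paragraph{Slots.} We call $t_x \bmod P$ the \emph{slot} of $x$. Conversely, suppose that every operation is given a slot
$s_x\in\{0,\dots,P-1\}$ and that operations on the same machine have different slots. We obtain a cyclic schedule by
setting $t_1=s_1$ and letting $t_{x+1}$ be the smallest integer above $t_x$ that is congruent to $s_{x+1}$. It satisfies
\begin{equation}\label{eq:slots}
t_{x+1}-t_x\le P \quad\text{for all } x, \qquad\text{and}\qquad t_{x+1}-t_x=s_{x+1}-s_x \quad\text{if } s_{x+1}>s_x .
\end{equation}

\subsection{The need for spare capacity.}

\begin{proposition}\label{prop:slack}
For every integer $K\ge1$ there is a job on two machines, both of load $C$, such that every schedule with
$P\le(1+1/K)C$ has $F\ge\frac12(\log_9K-1)D$.
\end{proposition}

\begin{proof}
Call the machines $\mathsf A$ and $\mathsf B$, and let $g_k=3^k$ and $L=2K3^K$. The job consists of $K$ consecutive
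\emph{parts} of length $L$. Part $k$ alternates between \emph{runs} of $g_k$ operations on $\mathsf A$ and runs of $g_k$
operations on $\mathsf B$, starting with $\mathsf A$. Thus $D=KL=2C$.

Consider a schedule with $P\le(1+1/K)C$ and $t_1=0$, and let $N=\lceil F/P\rceil$. The \emph{lap} of operation $x$ is
$\lfloor t_x/P\rfloor\in\{0,\dots,N-1\}$. A part is \emph{intact} if all its operations have the same lap, which holds for
all but at most $N-1$ parts. A slot is \emph{regular} if both machines use it for operations of intact parts. The number
of irregular slots is at most $2(P-C)+(N-1)L\le NL$.

Slots increase along an intact part $k$. Let $h_k(s)$ be the number of its $\mathsf A$-operations minus the number of its
$\mathsf B$-operations in the slots before $s$. Then $0\le h_k(s)\le g_k$. The sum of $h_k$ over all intact parts does not
change in a regular slot, and it changes by at most one in an irregular slot.

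The \emph{span} of an intact part is the range from its first to its last slot. Parts of the same lap have disjoint spans,
so a slot lies in at most $N$ spans. The ends of the spans divide $\{0,\dots,P-1\}$ into at most $2K+1$ intervals. Fix one
of them. Let $e$ be its number of irregular slots, and let $w_k$ be the number of operations of the intact part $k$ in it.
At most $N$ of the numbers $w_k$ are positive.

The interval contains at least $w_k/g_k-2$ complete runs of part $k$, and these occupy disjoint ranges of slots. Over such
a range $h_k$ changes by $g_k$, whereas $\sum_{j<k}h_j$ changes by at most $\sum_{j<k}g_j\le g_k/2$. Hence the irregular
slots of the range and its operations of intact parts $j>k$ number at least $g_k/2$ in total. Summing over the runs gives
\[
w_k\le 2\Big(g_K+e+\sum_{j>k}w_j\Big).
\]
So adding a positive $w_k$ at most triples the expression in brackets, and therefore $\sum_kw_k\le3^N(g_K+e)$. We sum over
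all intervals and obtain
\[
(K-N+1)L\le3^N\big((2K+1)3^K+NL\big)\le3^N(N+2)L .
\]
This implies $K\le 3^N(N+2)+N-1\le 9^N$. The claim follows from $F\ge(N-1)P\ge(N-1)D/2$.
\end{proof}

Since $D=2K^23^K$ in this example, the optimal cycle time $P=C$ can force $F=\Omega(D\log\log D)$.

\section{Processor sharing networks.}\label{sec:ps}
We now describe the continuous model from which our schedules are sampled, and we estimate how much work it completes in a
short time.

\subsection{Model.}
A \emph{piece} is a nonempty set of operations, listed in increasing order. A \emph{pool} $Q$ is a set of disjoint pieces.
We write $W_m(Q)$ for the number of its operations on machine $m$. Given a rate $\lambda>0$ and a slack $\sigma>0$, the
pool defines the following network.

For every piece, \emph{customers} arrive according to an independent Poisson process of rate $\lambda$. A customer
performs the operations of its piece in order and then leaves. Each operation needs one unit of work from its machine and
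is followed by a pause of length one. Machine $m$ works at speed
\[
c_m=\lambda W_m(Q)+\sigma ,
\]
which it divides equally among the customers that are at $m$.

This is an open network of processor sharing stations and infinite-server stations, so the product-form theorem for
symmetric queues applies; see~\cite{bcmp} and~\cite[Chapter~3]{kelly}, and~\cite{barbour} for arbitrary service time
distributions. Machine $m$ has utilization $\lambda W_m(Q)/c_m<1$, and the theorem reads as follows.

\begin{fact}\label{fact:product}
The network has a stationary distribution under which all machines and pauses are independent. The number of customers at
machine $m$ is geometric on $\{0,1,\dots\}$ with mean $\lambda W_m(Q)/\sigma$, and each of them is, independently, at a
uniformly random one of the $W_m(Q)$ operations. The number of customers in the pause after a given operation is Poisson
with mean $\lambda$. The completed fractions of the current operations and pauses are independent and uniform.
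\end{fact}

In particular, the mean number of customers at a given operation is $\lambda/\sigma$.

\subsection{Progress during a phase.}
\paragraph{Phases.} A \emph{phase} of length $\tau$ runs the network for time $\tau$, starting from a fresh sample of the
stationary distribution. A piece is \emph{served} if one of its customers both arrives and leaves during the phase. In
this case we record the trajectory of the first such customer. All other customers are discarded afterwards.

For the rest of this section we put $p=\lambda\tau$ and assume that all pieces have at most $\ell$ operations, where
\begin{equation}\label{eq:assumptions}
p\le\sigma\le\tfrac1{50},\qquad \ell\le\sigma^3\tau,\qquad\text{and}\qquad \lambda W_m(Q)\le1\quad\text{for all } m .
\end{equation}

\paragraph{Groups.} For a machine $m$ and an integer $k\ge0$, the \emph{group} $G_{m,k}$ consists of the pieces of $Q$
whose number of operations on $m$ lies in $(\ell2^{-k-1},\ell2^{-k}]$. Let $w_{m,k}$ be the total number of operations that
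these pieces have on $m$, and let $v_{m,k}$ count those among them that belong to served pieces. We expect $v_{m,k}$ to be
close to $p\,w_{m,k}$. The group is called \emph{short} if
\begin{equation}\label{eq:short}
v_{m,k}<(1-\sigma)\,p\,w_{m,k}-\sigma\tau2^{-k/4}.
\end{equation}
A piece may lie in many groups. The next lemma shows that it is nevertheless unlikely to lie in a short one.

\begin{lemma}\label{lem:phase}
Under~\eqref{eq:assumptions}, every piece of $Q$ is served with probability at least $(1-\sigma)p$, and it belongs to a
short group with probability $O(\sigma^6)$.
\end{lemma}

\begin{proof}
A piece is certainly served if one of its customers arrives during the phase and none is present at the end. An arrival
occurs with probability $1-e^{-p}\ge(1-\sigma/2)p$. By Fact~\ref{fact:product}, the mean number of its customers present
at the end is at most
\begin{equation}\label{eq:present}
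\ell(\lambda/\sigma+\lambda)\le2\lambda\ell/\sigma\le2\sigma^2p .
\end{equation}
This proves the first statement.

Now fix a group $G=G_{m,k}$, and write $w=w_{m,k}$, $b=\ell2^{-k}$ and $a=\frac12\sigma\tau2^{-k/4}$. For $j\in G$, let
$Y_j$ be the number of operations of $j$ on $m$ if $j$ has an arrival, and let $Y_j=0$ otherwise. Put $Y=\sum_jY_j$, and
let $N$ be the number of customers of pieces in $G$ that are present at the end. Then
\[
v_{m,k}\ge Y-bN .
\]
We bound the two terms separately.

The variables $Y_j$ are independent and nonnegative. They satisfy $\E Y\ge(1-\sigma/2)pw$ and
$\sum_j\E Y_j^2\le bpw\le b\tau$. Since $e^{-y}\le1-y+y^2/2$ for $y\ge0$, we have
$\E e^{-uY}\le\exp(-u\,\E Y+u^2b\tau/2)$ for all $u\ge0$. Markov's inequality with $u=a/(b\tau)$ yields
\begin{equation}\label{eq:tailY}
\Pr[Y\le\E Y-a]\le\exp\Big(-\frac{a^2}{2b\tau}\Big)=\exp\Big(-\frac{\sigma^2\tau2^{k/2}}{8\ell}\Big)
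\le\exp\Big(-\frac{2^{k/2}}{8\sigma}\Big).
\end{equation}

An independent thinning of a geometric variable is geometric. So by Fact~\ref{fact:product}, $N$ is a sum of independent
Poisson variables and geometric variables, where the latter have means at most $1/\sigma$. Let $z=1+\sigma/2$. A geometric
variable $Z$ of mean $\nu\le1/\sigma$ has $\E z^Z=(1-\nu\sigma/2)^{-1}\le e^{\nu\sigma}$, and a Poisson variable of mean
$\nu$ has $\E z^Z=e^{\nu\sigma/2}$. Hence $\E z^N\le e^{\sigma\E N}$. Together with $\ln z\ge\sigma/3$ this gives
\begin{equation}\label{eq:tailN}
\Pr[N\ge3\,\E N+a/b]\le\exp\Big(-\frac{\sigma a}{3b}\Big)=\exp\Big(-\frac{\sigma^2\tau2^{3k/4}}{6\ell}\Big)
\le\exp\Big(-\frac{2^{k/2}}{8\sigma}\Big).
\end{equation}

We have $b|G|\le2w$, so~\eqref{eq:present} implies $3b\,\E N\le12\sigma^2pw\le\sigma pw/2$. If neither of the events
in~\eqref{eq:tailY} and~\eqref{eq:tailN} occurs, then $v_{m,k}\ge(1-\sigma)pw-2a$, and $G$ is not short.

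Finally, for each $k$ a piece lies in fewer than $2^{k+1}$ of the groups $G_{m,k}$. Using $e^{-y}\le720/y^6$, we see that
it lies in a short group with probability at most
\[
\sum_{k\ge0}2^{k+2}\exp\Big(-\frac{2^{k/2}}{8\sigma}\Big)\le720\,(8\sigma)^6\sum_{k\ge0}2^{2-2k}=O(\sigma^6).\qedhere
\]
\end{proof}

\section{From fluid schedules to slots.}\label{sec:rounding}
Recorded customers share machines and are not aligned with the integers. This section shows that they can be turned into a
discrete schedule without any loss of capacity.

\paragraph{Fluid schedules.} A \emph{fluid schedule} of length $T$ processes some of the operations. Each processed
operation $x$ has a window $[a_x,b_x]\subseteq[0,T]$ and a rate function $f_x\ge0$ that vanishes outside the window and
has integral one. On every machine the rates add up to at most one at all times. We write $\omega_x=b_x-a_x$, and
$\omega_x=0$ if $x$ is not processed. The operations $x$ and $x+1$ are \emph{linked} if both are processed and
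$a_{x+1}=b_x+1$.

\begin{lemma}\label{lem:rounding}
Given a fluid schedule of length $T$ and an integer $P\ge\max\{T,C\}$, there is a cyclic schedule with cycle time $P$ in
which $t_{x+1}-t_x\le P$ for all $x<D$, and $t_{x+1}-t_x\le\omega_x+\omega_{x+1}+2$ whenever $x$ and $x+1$ are linked.
\end{lemma}

\begin{proof}
Fix a machine, and join each of its processed operations $x$ to all slots $s$ with $a_x-1<s<b_x$. Any $k$ of these
operations receive $k$ units of work within the intervals $[s,s+1)$ of their neighbors, so they have at least $k$
neighbors. By Hall's theorem they can be matched to distinct slots $s_x$. Since $P\ge C$, the other operations of the
machine can be given unused slots.

If $x$ and $x+1$ are linked, then $s_x<b_x=a_{x+1}-1<s_{x+1}$ and
$s_{x+1}-s_x<b_{x+1}-a_x+1=\omega_x+\omega_{x+1}+2$. Now~\eqref{eq:slots} gives the claim.
\end{proof}

\section{Constant waiting times.}\label{sec:main}
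We can now state the main result.

\begin{theorem}\label{thm:main}
Consider a job with $D$ unit operations and loads at most $C$, and let $0<\epsilon\le1$. There is a random cyclic schedule
with cycle time $P=\lfloor(1+\epsilon)C\rfloor$ such that
\[
\E[t_{x+1}-t_x]=O(\epsilon^{-7})\qquad\text{for every } x<D .
\]
It can be sampled in polynomial time. In particular, a schedule with this cycle time and with flow time
$O(\epsilon^{-7})D$ exists and can be found in expected polynomial time.
\end{theorem}

By Lemma~\ref{lem:rounding} we need a fluid schedule of length at most $P$ that has short windows and in which each pair
$x,x+1$ is unlinked with probability $O(\epsilon^{-7}/C)$. We build it in consecutive \emph{stages}. Each stage lowers the
load bound by a fixed factor with certainty (Lemma~\ref{lem:load}). As the load bound falls, the stages get shorter and
have to cut the job more finely. This is affordable because the probability that an operation is still unfinished falls
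slightly faster (Lemma~\ref{lem:operation}).

We fix
\[
\eta=\frac1{\lceil50/\epsilon\rceil},\qquad \gamma=\eta-\eta^2,\qquad \theta=1-\eta+11\eta^2,\qquad \pi=1-\eta+3\eta^2 .
\]

\paragraph{Parameters of a stage.} The input of a stage is a set $X$ of operations and a real number $B\ge16\eta^{-5}$
such that $X$ has at most $B$ operations on each machine. The stage has duration $\Delta=\eta B$ and uses the arrival rate
$\lambda=(1-\eta)/B$, so that $\lambda\Delta=\gamma$. Let $I\ge1$ be the integer with $16^{I-1}\le(\eta/2)^4\Delta<16^I$.
The stage has \emph{levels} $i=1,\dots,I$ with parameters
\[
\sigma_i=\eta2^{-i},\qquad \tau_i=\sigma_i\Delta,\qquad p_i=\lambda\tau_i=\gamma\sigma_i,\qquad \ell_i=16^{I-i}.
\]
They satisfy $\sum_i\sigma_i\le\eta$ and
\begin{equation}\label{eq:ell}
\ell_i\le\sigma_i^4\Delta=\sigma_i^3\tau_i<16\,\ell_i .
\end{equation}

\paragraph{Pieces of a stage.} Choose an \emph{offset} uniformly from $\{0,\dots,\ell_1-1\}$, and number the elements of
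$X$ consecutively in increasing order, starting from the offset. Two operations belong to the same \emph{level-$i$ piece}
if their numbers have the same integer quotient upon division by $\ell_i$. A level-$i$ piece is thus a union of
level-$(i+1)$ pieces. Two neighboring elements of $X$ lie in different level-$i$ pieces with probability $1/\ell_i$.

\paragraph{Course of a stage.} Every level has its own pool. At the beginning, the pool of level~$1$ holds all level-$1$
pieces and the other pools are empty. The levels run at the same time. Level $i$ divides the stage into $1/\sigma_i$ phases
of length $\tau_i$. In each of them it runs the network of its current pool with rate $\lambda$, slack $\sigma_i$ and
fresh randomness. Groups are formed with $\ell=\ell_i$. When the phase ends, two things happen.
\begin{enumerate}
\item The served pieces leave the pool, and their recorded trajectories become part of the fluid schedule.
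\item Every other piece that lies in a short group leaves the pool too. If $i<I$, it is split into its level-$(i+1)$
pieces, which join the pool of level $i+1$. If $i=I$, it is \emph{dropped}, which means that the fluid schedule will never
process it.
\end{enumerate}
Since $\tau_i=2\tau_{i+1}$, a phase of level $i+1$ ends whenever a phase of level $i$ does. We evaluate all phases that
end at a given time before starting new ones, so no pool changes during one of its phases. An operation \emph{survives}
the stage if it is neither served nor dropped.

Every phase satisfies~\eqref{eq:assumptions}. Moreover, the current pools $Q_1,\dots,Q_I$ never share an operation. So the
speeds of machine $m$ in the $I$ networks add up to
\begin{equation}\label{eq:capacity}
\sum_{i}\big(\lambda W_m(Q_i)+\sigma_i\big)\le\lambda B+\eta=1 ,
\end{equation}
and the recorded trajectories do form a fluid schedule. If $x$ and $x+1$ are served in the same piece, they are linked.

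The first lemma holds for every outcome of the random choices. Its point is that an operation can be part of a shortfall
only once per level.

\begin{lemma}\label{lem:load}
On every machine at most $\theta B$ operations survive the stage.
\end{lemma}

\begin{proof}
Fix a machine $m$. Let $S$ be the number of its operations that survive and $V$ the number that are served. Consider a
phase of level $i$ with pool $Q$, and let $U$ be the sum of $w_{m,k}$ over the short groups $G_{m,k}$. We apply the
negation of~\eqref{eq:short} to the other groups of $m$. As $p_iW_m(Q)\le\tau_i$ and $\sum_{k\ge0}2^{-k/4}<7$, the phase
serves at least
\begin{equation}\label{eq:phaseprogress}
\lambda\tau_iW_m(Q)-8\sigma_i\tau_i-p_iU
\end{equation}
operations on $m$.

We sum~\eqref{eq:phaseprogress} over all phases of all levels. A surviving operation is in some pool during the entire
stage, so the first terms add up to at least $\lambda\Delta S=\gamma S$. The second terms of level $i$ add up to
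$8\sigma_i\Delta$. An operation that is counted in $U$ leaves level $i$ at the end of that phase and never returns.
Therefore the third terms of level $i$ add up to at most $p_iB\le\sigma_i\Delta$. Altogether
\[
V\ge\gamma S-9\eta\Delta=\gamma S-9\eta^2B .
\]
With $S+V\le B$ we get $(1+\gamma)S\le(1+9\eta^2)B$. The lemma follows because
$(1+\gamma)\theta=1+9\eta^2+12\eta^3-11\eta^4\ge1+9\eta^2$.
\end{proof}

The second lemma describes the stage from the viewpoint of a single operation. We say that the stage \emph{breaks} a pair
$x,x+1\in X$ if at least one of the two does not survive and they are not served in the same piece.

\begin{lemma}\label{lem:operation}
Let $x\in X$.
\begin{enumerate}
\item[(i)] Operation $x$ survives with probability at most $\pi$.
\item[(ii)] Let $\omega$ be the length of the window of $x$ if $x$ is served in this stage, and $0$ otherwise. Then
$\E\,\omega=O(1)$.
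\item[(iii)] If also $x+1\in X$, then the stage breaks the pair $x,x+1$ with probability $O(\eta^{-5}/B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho$ be the probability that $x$ survives. If $x$ is in the pool of a level-$i$ phase, then by
Lemma~\ref{lem:phase} it is served in that phase with conditional probability at least $(1-\eta)\lambda\tau_i$. It is
served at most once. Hence the probability that it is served is at least $(1-\eta)\lambda$ times the expected time that it
spends in the pools, and this time is $\Delta$ if it survives. Thus $1-\rho\ge(1-\eta)\gamma\rho\ge(\eta-2\eta^2)\rho$.
Since $(1+\eta-2\eta^2)\pi=1+5\eta^3-6\eta^4\ge1$, we obtain~(i).

For the other two parts, let us say that a dropped operation reaches level $I+1$. To reach level $i+1$, an operation must
lie in a short group in one of the $1/\sigma_i$ phases of level $i$. So by Lemma~\ref{lem:phase}, for every fixed offset,
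an operation reaches level $i$ with probability at most $q_i$, where
\[
q_1=1\qquad\text{and}\qquad q_{i+1}=O(\sigma_i^5).
\]

In a level-$i$ phase whose pool contains $x$, all customers together spend expected time
$\tau_i\lambda/\sigma_i=\gamma$ at operation $x$, by Fact~\ref{fact:product}. The window of $x$, if there is one, is part
of this time. Therefore
\[
\E\,\omega\le\sum_{i=1}^I\frac{q_i\gamma}{\sigma_i}\le\frac{\gamma}{\sigma_1}+\gamma\sum_{i\ge1}O(\sigma_i^4)=O(1),
\]
which is~(ii).

If the pair $x,x+1$ is broken, then one of the two is dropped, or for some $i$ one of the two reaches level $i$ and they
lie in different level-$i$ pieces. The latter condition depends only on the offset. By~\eqref{eq:ell} we have
$1/\ell_1=O(\eta^{-5}/B)$ and $\sigma_i^5/\ell_i=O(\sigma_i/\Delta)$. Using $\ell_i=16\ell_{i+1}$ and $\ell_I=1$, we bound
the probability of a break by
\[
2\Big(\sum_{i=1}^I\frac{q_i}{\ell_i}+q_{I+1}\Big)\le\frac2{\ell_1}+\sum_{i=1}^IO\Big(\frac{\sigma_i^5}{\ell_i}\Big)
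=O\Big(\frac{\eta^{-5}}B\Big)+O\Big(\frac\eta\Delta\Big)=O\Big(\frac{\eta^{-5}}B\Big).\qedhere
\]
\end{proof}

It remains to put the stages together.

\begin{proof}[Proof of Theorem~\ref{thm:main}.]
If $C\ge D$ we take $t_x=x$, so assume $C<D$. Let $B_r=\theta^rC$, and let $R\ge0$ be the first index with
$B_R<16\eta^{-5}$. We run the stages $r=0,\dots,R-1$ one after another. Stage $r$ has the load bound $B_r$, and its input
consists of the operations that have survived all earlier stages. This is a valid input by Lemma~\ref{lem:load}. The
operations that are left at the end remain unprocessed.

The resulting fluid schedule has length
\[
T=\sum_{r<R}\eta B_r\le\frac{\eta C}{1-\theta}=\frac C{1-11\eta}\le(1+15\eta)C .
\]
If $R=0$, then $T=0$. Otherwise $\eta C\ge1$, and $\epsilon\ge50\eta$ gives $T\le(1+\epsilon)C-1\le P$. Hence
Lemma~\ref{lem:rounding} applies and yields a schedule with cycle time $P$.

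Fix $x<D$. By Lemma~\ref{lem:operation}(i), operation $x$ survives the first $r$ stages with probability at most $\pi^r$.
So part~(ii) gives $\E\,\omega_x=O(\sum_r\pi^r)=O(1/\eta)$, and the same holds for $x+1$. If $x$ and $x+1$ are not linked,
then either both survive all stages, or some stage that receives both of them breaks the pair. We have
$\pi^R\le\theta^R<16\eta^{-5}/C$ and $\pi/\theta\le1-8\eta^2$. By part~(iii),
\[
\Pr[x\text{ and }x+1\text{ are not linked}]\le\pi^R+\sum_{r<R}\pi^r\,O\Big(\frac{\eta^{-5}}{\theta^rC}\Big)
=O\Big(\frac{\eta^{-7}}C\Big).
\]
Since $P\le2C$, we conclude that
\[
\E[t_{x+1}-t_x]\le\E\,\omega_x+\E\,\omega_{x+1}+2+P\cdot O(\eta^{-7}/C)=O(\epsilon^{-7}).
\]

We turn to the running time. If any stage is run, then $1/\eta\le D$. There are $O(\eta^{-1}\log D)$ stages with
$O(\log D)$ levels each, and a level has $1/\sigma_i\le D$ phases by~\eqref{eq:ell}. A phase has polynomially many
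customers in expectation. Its initial state is sampled directly from Fact~\ref{fact:product}, and it is simulated event by
event. The rounding needs one matching per machine.

Finite precision is enough. Indeed, \eqref{eq:capacity} and Lemma~\ref{lem:load} hold for all values of the random
variables, so the output is always feasible. As $t_{x+1}-t_x\le2D$, we may change its distribution by $1/D$ in total
variation. We can therefore cap the numbers of customers at a polynomial and sample the discrete variables approximately.
Given these, the order of the events in a phase and the slots in which they occur are determined by the signs of affine
functions of independent uniform variables, namely the arrival times and the initial completed fractions. The coefficients
are rationals of polynomial length, because each event applies one rational affine map of polynomial length to the state.
There are at most $2^{\mathrm{poly}(D)}$ such functions. So truncating the uniform variables to polynomially many bits
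changes one of the signs with only exponentially small probability.

Finally, $\E F=O(\epsilon^{-7})D$. By Markov's inequality, each sample has at most twice this flow time with probability
at least $1/2$.
\end{proof}

\section{Applications.}\label{sec:applications}
\subsection{Several jobs, work in process, and preemption.}
Because Theorem~\ref{thm:main} bounds every waiting time separately, it also covers the case that one copy of each of
several different jobs is started per period.

\begin{corollary}\label{cor:jobs}
Consider jobs with $D_1,\dots,D_J$ unit operations whose total load on each machine is at most $C$, and let
$0<\epsilon\le1$. There is a random cyclic schedule with cycle time $\lfloor(1+\epsilon)C\rfloor$ in which every job $j$
has expected flow time $O(\epsilon^{-7})D_j$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to the concatenation of the jobs, and add up the waiting times within each job.
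\end{proof}

For any nonnegative weights, the total weighted flow time is thus within a factor $O(\epsilon^{-7})$ of its value in an
empty shop. If machines are read as links, the corollary concerns periodic packet routing along arbitrary walks. It gives
constant expected delay per hop at every fixed utilization below one.

The average number of copies in the system, or \emph{work in process}, is $F/P$. In the next two corollaries $C$ is the
largest load.

\begin{corollary}
For a job with unit operations and a given $H\ge1$, minimizing the cycle time subject to $F/P\le H$ has a randomized
constant-factor approximation algorithm.
\end{corollary}

\begin{proof}
Every feasible schedule has $P\ge\max\{C,D/H\}$. Let $\kappa$ be a constant such that Theorem~\ref{thm:main} with
$\epsilon=1$ finds a schedule with $F\le\kappa D$. We apply it with the load bound $C'=\max\{C,\lceil\kappa D/H\rceil\}$.
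Then $P=2C'=O(\max\{C,D/H\})$ and $F\le\kappa D\le HP$.
\end{proof}

From now on the job has $n\ge2$ operations of arbitrary positive rational length. Loads and the length $D$ are sums of
processing times, and starting times and the cycle time may be real.

\begin{corollary}
If preemption is allowed, then for $0<\epsilon\le1$ a schedule with $P\le(1+\epsilon)C$ and $F=O(\epsilon^{-7})D$ can be
found in expected time polynomial in the input size and in $1/\epsilon$.
\end{corollary}

\begin{proof}
Take $\epsilon C/(3n)$ as the time unit, round all lengths up to integers, and split the operations into $O(n^2/\epsilon)$
unit operations. This increases $D$ and each load by at most $\epsilon C/3\le D$. Now apply Theorem~\ref{thm:main} with
$\epsilon/3$, and note that $(1+\epsilon/3)^2\le1+\epsilon$.
\end{proof}

\subsection{Non-preemptive operations.}
Without preemption a constant factor is impossible, and Theorem~\ref{thm:main} leads to the exact order of the loss.

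\begin{theorem}\label{thm:nonpreemptive}
Every job with $n$ operations, length $D$ and largest load $C$ has a non-preemptive cyclic schedule with $P=O(C\log n)$ and
$F=O(D\log n)$, which can be found in expected polynomial time. For arbitrarily large $n$ there is a job for which every
non-preemptive cyclic schedule has $\max\{P/C,F/D\}=\Omega(\log n)$.
\end{theorem}

\begin{proof}
For the upper bound, scale time so that $C=n$, and let $K=\lceil\log_2n\rceil$. Round the length of each operation $x$ up
to the next value $d_x\in\{1,2,4,\dots,2^K\}$. The loads are now at most $3n$ and the total length is at most $3D$. Split
$x$ into $d_x$ unit operations, and insert $d_x+d_{x+1}$ further unit operations between $x$ and $x+1$, each on a new
machine. Theorem~\ref{thm:main}, with $\epsilon=1$ and the load bound $2^{K+2}$, gives a schedule of this unit job with
cycle time $P'=2^{K+3}=O(C)$ and flow time $O(D)$.

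A \emph{block} is an interval $[z2^k,(z+1)2^k)$ with $z\in\Z$ and $0\le k\le K$. Fix a machine and an exponent $k$. Any
$h$ of its operations with $d_x=2^k$ occupy $h2^k$ different slots, so they meet at least $h$ blocks of length $2^k$ that
are different modulo $P'$. By Hall's theorem we can assign to every operation $x$ a block of length $d_x$ containing one
of its unit operations, such that the blocks of operations on the same machine are different modulo $P'$. Because of the
inserted operations, the block of $x$ ends before the block of $x+1$ begins.

Now sort all blocks by their left endpoints, longer blocks first in case of a tie, and place them end to end on a new time
axis. Execute every operation inside its block. This preserves the order of the operations and makes different blocks
disjoint. A shift by $P'$ becomes a shift by $(K+1)P'$, so we have a non-preemptive schedule with cycle time
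$(K+1)P'=O(C\log n)$. With a suitable origin, a block with left endpoint $a$ now begins at $(K+1)a+O(2^K)$. As $2^K=O(D)$,
the flow time is $O(D\log n)$.

For the lower bound take machines $1,\dots,K$, and let $g_k=K2^k$ and $L=g_K$. The job has $K$ consecutive parts. Part $k$
repeats the following $L/g_k$ times: a \emph{long} operation of length $g_k$ on machine $k$, and then a unit operation on
each of the machines $k+1,\dots,K$. This job has $L\le C\le2L$, $D\le2KL$ and $2^{K-1}\le n\le K2^K$.

Suppose that $P\le\beta C$ and $F\le\beta D$, and put $u=2\beta L/P\ge1$. Call a part \emph{quick} if a copy passes through
it in time at most $4\beta L$. Since $F\le2\beta KL$, at least $K/2$ parts are quick. Let part $k$ be quick, and consider
one execution of a long operation on a machine $j>k$. It lasts at most $L\le P$, so at most $2u+2\le4u$ copies are in part
$k$ at some time during this execution. For each of these copies at most one long operation of part $k$ overlaps the
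execution, because the copy needs machine $j$ between any two of them.

Let $h=\lceil\log_2(16u)\rceil\le5u$. Per period, the long operations on machine $k$ take time $L$, and they overlap the
long operations on machines $j\ge k+h$ for a time of at most
\[
\sum_{j\ge k+h}\frac L{g_j}\cdot4u\,g_k\le4uL\,2^{1-h}\le\frac L2 .
\]
So for a time of at least $L/2$ per period, the largest index of a machine that is running a long operation lies in
$\{k,\dots,k+h-1\}$. Any moment has this property for at most $h$ values of $k$. Summing over the quick parts gives
$KL/4\le hP\le5uP=10\beta L$, and hence $\beta\ge K/40=\Omega(\log n)$.
\end{proof}

\section{Open problems.}
At cycle time $(1+\epsilon)C$, the worst case of the best ratio $F/D$ lies between $\Omega(\log(1/\epsilon))$ and
$O(\epsilon^{-7})$. We have not tried to optimize the exponent. Since processor sharing itself causes delays of order
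$1/\epsilon$, a logarithmic upper bound would need a different continuous model. It would also be useful to have a
deterministic algorithm.

Corollary~\ref{cor:jobs} bounds the flow time of each job in expectation, and we do not know whether a single schedule can
meet all these bounds at once. A positive answer would imply that every preemptive job shop has a schedule whose makespan
is within a constant factor of the larger of its maximum load and its maximum job length. Our results do not settle this
question. The construction protects every machine by cutting a few unlucky pieces very finely, which is harmless for a sum
of waiting times but may delay an individual job for many periods.

\end{document}
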